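# Black holes produce infinitely many images

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a black hole in a globally hyperbolic spacetime with a nearly flat far zone produces infinitely many gravitational images. No symmetry, stationarity, field equation, energy condition or regularity of the horizon is assumed. A flash emitted at any exterior event that does not precede the whole black hole reaches a distant observer along light rays of unbounded Morse index. The condition on the event and the resulting count are sharp. We deduce that time-dependent black holes trap light. In the second part of the paper we show that stationary black holes with several spherical horizons, and black rings, produce exponentially many images and have trapped sets of positive topological entropy.

## 1. Introduction

A flash of light emitted at an event $p$ is received by an observer with worldline $\gamma$ once for each lightlike geodesic from $p$ to $\gamma$. Counting these geodesics is the basic problem of gravitational lensing. By the Fermat principle of Kovner and Perlick [K, Pe] they are the critical points of the arrival time. The corresponding Morse theory was started by Uhlenbeck [U] and applied to lensing by McKenzie [Mc]. Giannoni, Masiello and Piccione [GMP] proved Morse relations for light rays and massive particles in strongly causal spacetimes, under a compactness condition. These relations bound the number of images in terms of the homology of a space of causal curves, which must then be determined in each application.

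For black holes one expects infinitely many images. This goes back to Darwin [D] for the Schwarzschild metric. Hasse and Perlick [HP] proved it for the Kerr–Newman family, and Halla and Perlick [HaP] for a class of stationary wormholes. The last two proofs use Uhlenbeck's metric growth condition to identify the space of causal curves with the loop space of the spacetime. That approach says nothing about gravitational collapse, where the spacetime, and even the exterior of the black hole, can be contractible. The related existence theorems for bound photon orbits [CH, CE] assume stationarity together with axial or spherical symmetry.

This paper has two aims. The first is to prove the expected result for time-dependent black holes without symmetry. The second is to show that more complicated horizons force exponential growth of the number of images, and chaotic motion of light.

We now fix the setting. Throughout, $(\mathcal M,g)$ is a smooth, connected, globally hyperbolic spacetime of dimension $n+1\ge4$; see [BEE, ON] for causality theory. Causal curves are future directed, and homology has coefficients in $\mathbb Z_2$. A *worldline* is a smooth inextendible timelike curve. A *ray* is a lightlike geodesic segment, up to reparameterization.

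The *index* $\mu(z)$ of a ray is the number of its interior points that are conjugate to its initial point, counted with multiplicity. Its *nullity* $\nu(z)\le n-1$ is the multiplicity of its final point as a conjugate point.

**Definition 1.1.** Let $\Sigma$ be a smooth Cauchy hypersurface, and let $R>0$ and $0\le v<c$. A *far zone* is a smooth embedding of
$$\mathcal U=\{(t,x)\in\mathbb R\times\mathbb R^n:\ t\ge0,\ |x|\ge R+vt\}$$
as a closed subset of $\mathcal M$, such that $\mathcal U\cap\Sigma=\{t=0\}$ and $\partial_t+\xi$ is future timelike on $\mathcal U$ for every $\xi\in\mathbb R^n$ with $|\xi|\le c$.

The *black hole region* is $\mathcal B=\mathcal M\setminus I^-(\mathcal U)$. An *observer* is a worldline $\gamma$ with $I^-(\gamma)=I^-(\mathcal U)$.

The condition on the light cones holds if $v<1$ and $g$ is uniformly close enough to the Minkowski metric on $\mathcal U$. Allowing $v>0$ leaves room for recoiling black holes and outgoing matter. Any worldline that eventually stays in $\mathcal U\cap\{|x|\le c't\}$, with $c'<c$, is an observer (Lemma 4.1).

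We consider events $p$ such that
$$p\notin\mathcal B,\qquad \mathcal B\not\subset I^+(p).\tag{1.1}$$
Every exterior event on or after a Cauchy hypersurface that meets $\mathcal B$ satisfies (1.1). Our main result is the following.

**Theorem 1.2.** *Let $\mathcal M$ have a far zone, let $\gamma$ be an observer, and let $p\notin\gamma$ satisfy (1.1).*

1. *For every integer $k\ge0$ there is a ray $z_k$ from $p$ to $\gamma$ with*
$$\mu(z_k)\le k(n-2)\le\mu(z_k)+\nu(z_k).\tag{1.2}$$
*The arrival points tend to the future end of $\gamma$. In particular, there are infinitely many rays.*
2. *Let $\alpha$ be a worldline through $p$. The number of rays from $\alpha$ to a point $q\in\gamma\setminus\alpha$ tends to infinity as $q$ tends to the future end of $\gamma$.*
3. *If $\gamma$ has infinite proper time to the future, then for every $L>0$ there are infinitely many timelike geodesics of length $L$ from $p$ to $\gamma$.*

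*If $v=0$ and $\gamma$ is eventually a line $x=\mathrm{const}$, then $z_k$ can be chosen to arrive by the time $t=k\pi R/c+O(1)$, and the number in (2) grows at least linearly in $t$.*

In four dimensions, an observer who avoids the caustic of $p$ therefore receives a ray of every index $0,1,2,\dots$

The count cannot be improved. In the Schwarzschild spacetime of mass $m$, a static observer off the axis through $p$ receives exactly one ray of each index. The delays between consecutive rays tend to $3\sqrt3\,\pi m$. In isotropic coordinates, with $R$ the radius of the photon sphere, $\pi R/c$ can be taken arbitrarily close to this value.

Nor can (1.1) be weakened to $p\notin\mathcal B\ne\emptyset$. In a spherical collapse with $\mathcal B=J^+(b)$, where $b$ lies on the regular centre, a flash emitted at the centre before $b$ has only radial rays. It reaches a static observer exactly once.

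A limit of the rays $z_k$ gives trapped light.

**Theorem 1.3.** *Let $\mathcal M$ have a far zone with $v=0$. Assume that $|x|$ has no local maximum along lightlike geodesics in the interior of $\mathcal U$. Then almost every event satisfying (1.1) is the origin of a future inextendible lightlike geodesic that never meets $\mathcal B$, and on whose intersection with $\mathcal U$ the function $|x|$ is bounded.*

Here $\mathcal B$ includes the event horizon. The additional assumption holds for large $R$ if $g$ tends to the Minkowski metric and $|x|\,\partial g\to0$ as $|x|\to\infty$, uniformly in $t$.

Both theorems come from Morse inequalities that require no knowledge of the strong field region.

**Definition 1.4.** For $r\ge2$, an *$r$-lap* is a continuous map $\ell:S^{r-1}\times[0,1]\to\mathcal M$ such that the curves $\ell(u,\cdot)$ are piecewise smooth and timelike, with a common initial point and a common final point. It factors through $S^r$, and so defines an $r$-dimensional homology class $[\ell]$.

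A *chain* from $p$ to $q$ is a succession of laps $\ell_1,\dots,\ell_k$, with $k\ge0$, joined to $p$, to one another and to $q$ by fixed timelike curves, which may reduce to points. If $\ell_i$ is an $r_i$-lap, the *degree* of the chain is $\sum(r_i-1)$. Given a map $\Pi$ from a set containing the chain to a space $W$, the *symbol* of the chain is the element
$$\Pi_*[\ell_1]\otimes\cdots\otimes\Pi_*[\ell_k]$$
of the tensor algebra of $\widetilde H_*(W)$.

**Theorem 1.5.** *Let $\gamma$ be a worldline, $p\notin\gamma$, and let $q\ll q'$ be points of $\gamma$. Let $\Pi$ be a continuous map from $J^+(p)\cap J^-(q')$ to a finite bouquet $W$ of spheres of dimensions at least $2$. Suppose there are $N\ge1$ chains of degree $d$ from $p$ to $q$ with linearly independent symbols.*

*Then among the rays from $p$ to $\gamma$ arriving no later than $q$ there is one with $\mu\le d\le\mu+\nu$. If all these rays have nullity zero, at least $N$ of them have index $d$.*

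Theorem 1.2 uses laps around the spheres of the far zone. These spheres may be contractible in the exterior. However, a timelike line through a point of $\mathcal B\setminus I^+(p)$ meets no causal curve from $p$ to $\gamma$, and the spheres link this line.

For the second part of the paper, let $\overline Q$ be a connected $n$-manifold with nonempty compact boundary and interior $Q$. Assume it is the union of a compact set and an end $\{|x|\ge R\}$. A *regular stationary exterior* is a smooth $t$-independent Lorentzian metric on $\mathbb R\times\overline Q$, with spacelike slices, such that:

- **(S1)** In the end, $g$ tends to the Minkowski metric, $|x|\,\partial g\to0$, and $\partial_t+\xi$ is future timelike for $|\xi|\le1/2$.
- **(S2)** The boundary is lightlike. The interior $\mathcal D=\mathbb R\times Q$ is globally hyperbolic, and each of its points lies in both the past and the future of the end.
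- **(S3)** Each component of $\partial\overline Q$ has a collar over whose interior some complete Killing field of $\mathcal D$ is timelike.

Conditions (S1) and (S2) are the usual structure of a domain of outer communication together with its future horizon, cf. [CC]. Condition (S3) holds for nondegenerate Killing horizons, and whenever $\partial_t$ is timelike on $\mathcal D$. Ergoregions are allowed.

The lightlike geodesics, parameterized by $t$, define a local flow $\phi$ on the bundle $P\to\overline Q$ of lightlike vectors with $dt=1$. The *trapped set* $\Gamma$ is the union of its complete bounded orbits. We shall see that it is compact.

**Theorem 1.6.** *Consider a regular stationary exterior satisfying one of the following:*

- *(a) $n=3$ and $Q$ is not diffeomorphic to $\mathbb R^3$ minus a closed ball;*
- *(b) $\partial\overline Q$ is disconnected and one of its components is a sphere;*
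- *(c) $n=4$ and $\overline Q$ is $\mathbb R^4$ minus an open tubular neighbourhood of a round circle.*

*Fix an event $p$ in the end. There is $h>0$ such that, for almost every $y$ in the end and all large $t$, at least $e^{ht}$ rays from $p$ reach $\mathbb R\times\{y\}$ by the time $t$. Moreover, $h_{\rm top}(\phi|_\Gamma)\ge h$.*

Thus a four-dimensional regular stationary exterior with zero entropy has the topology of the Schwarzschild exterior. The theorem applies to all four-dimensional Majumdar–Papapetrou spacetimes with at least two holes, and to the Emparan–Reall black rings, whose global structure is described in [CCo].

Chaos had been studied for two extremal holes in [Co, Yu], for planar motion around three or more dilatonic holes in [KRS], and numerically for particles near a black ring in [IIT]. The passage from loop space homology to entropy is classical for Riemannian geodesic flows [Pa], and was used for the Newtonian problem of several centres in [BN]. For static exteriors, Theorem 1.6 is close to those arguments applied to the optical metric. In an ergoregion there is no optical metric, and the laps replace it.

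Sections 2 and 3 prove Theorem 1.5. Section 4 proves Theorems 1.2 and 1.3, and Section 5 proves Theorem 1.6.

## 2. Critical points of the arrival time

Let $p,\gamma,q,q'$ be as in Theorem 1.5, with $p\ll q$. Let $K=J^+(p)\cap J^-(q')$, a compact set, and let $\Omega$ be the space of continuous paths in $K$ from $p$ to $q$. The main result of this section is the following.

**Proposition 2.1.** *Suppose that $N\ge1$ linearly independent classes in $H_d(\Omega)$ are represented by continuous families of piecewise smooth timelike curves, parameterized by closed $d$-manifolds. Then the conclusions of Theorem 1.5 hold.*

The nondegenerate case is a version of the Morse inequalities of [U, GMP]. We give a direct proof that also covers degenerate rays. It uses broken geodesics as in [Mi, U], the logarithmic barrier of constrained optimization [FM] and, as in [GMP], a limit from timelike to lightlike curves.

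By [BeS] we may write $\mathcal M=\mathbb R\times\Sigma_0$, where the first coordinate $T$ increases along causal curves, has spacelike Cauchy level sets, and vanishes at $p$. Parameterize $\gamma$ by $T$, and write $q=\gamma(\tau_1)$, $q'=\gamma(\tau_2)$. Since $p\notin\gamma$, the first time $\tau_0$ at which $\gamma$ meets $J^+(p)$ is positive.

The map $(a,u)\mapsto(a,\exp_au)$ is a diffeomorphism from a fibrewise star-shaped open neighbourhood of the zero section onto a neighbourhood $\mathcal N$ of the diagonal. A pair $(a,b)\in\mathcal N$ thus determines a *short geodesic*, parameterized on $[0,1]$, on which no point is conjugate to $a$. Let $u$ and $w$ be its initial and final velocities, and put $\sigma(a,b)=\frac12g(u,u)$. The first variation formula gives
$$d\sigma(\xi,\xi')=g(w,\xi')-g(u,\xi).\tag{2.1}$$

**Lemma 2.2.** *There is $\delta>0$ with the following property. If $a,b\in K$, $b\in J^+(a)$ and $0<T(b)-T(a)\le\delta$, then $(a,b)\in\mathcal N$, and the short geodesic is the unique causal geodesic from $a$ to $b$. It is timelike if $a\ll b$.*

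**Proof.** Otherwise take counterexamples $(a_i,b_i)$ with $T(b_i)-T(a_i)\to0$. The causal relation is closed, so a subsequence converges to a point $(a,a)$. By strong causality, for large $i$ all causal curves from $a_i$ to $b_i$ lie in a fixed convex normal neighbourhood of $a$. The assertions then hold for the geodesic joining the two points in that neighbourhood. Its initial velocity tends to zero, so it is the short geodesic. ∎

Fix $m\ge2$ with $\tau_2/m\le\delta$. To $y=(\tau,x_1,\dots,x_{m-1})\in(0,\infty)\times\Sigma_0^{m-1}$ associate the vertices
$$a_0=p,\qquad a_j=(j\tau/m,x_j)\quad(0<j<m),\qquad a_m=\gamma(\tau).$$
Let $X$ be the open set on which all $(a_{j-1},a_j)$ lie in $\mathcal N$, and put $f_j(y)=\sigma(a_{j-1},a_j)$. We identify $y$ with its broken geodesic. Set
$$C=\{y\in X:\tau\le\tau_2,\ f_j\le0\ \forall j\},\qquad U=\{y\in X:\tau<\tau_2,\ f_j<0\ \forall j\}.$$
By Lemma 2.2, $C$ consists exactly of the sequences with $\tau\in[\tau_0,\tau_2]$ and $a_j\in J^+(a_{j-1})$ for all $j$. Hence $C$ is compact.

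**Lemma 2.3.** *A point $y\in C$ is a ray $z$ if and only if there are $\lambda_0,\dots,\lambda_m\ge0$, not all zero, such that at $y$*
$$\lambda_0\,d\tau+\sum_{j=1}^m\lambda_j\,df_j=0,\qquad\lambda_jf_j=0\quad(1\le j\le m).\tag{2.2}$$
*In that case all the $\lambda_j$, including $\lambda_0$, are positive, and $df_1,\dots,df_m$ are independent. The Hessian $H$ of $\lambda_0\tau+\sum\lambda_jf_j$, restricted to $Z=\bigcap\ker df_j$, has index $\mu(z)$ and nullity $\nu(z)$.*

**Proof.** Assume (2.2), and let $u_j,w_j$ be the initial and final velocities of the $j$-th segment. Varying $x_j$ and using (2.1), we find that $\lambda_jw_j$ and $\lambda_{j+1}u_{j+1}$ have the same orthogonal projection on the level set of $T$. Each of them is zero or future lightlike, and such a vector is determined by this projection. Therefore
$$\lambda_jw_j=\lambda_{j+1}u_{j+1}\qquad(0<j<m).$$
The velocities are nonzero, so $\lambda_1,\dots,\lambda_m$ are all zero or all positive. The first case would also give $\lambda_0=0$. Hence $y$ is an unbroken ray $z$. It has an affine parameter whose values at the vertices satisfy $s_j-s_{j-1}=1/\lambda_j$.

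Now let $y$ be any ray, and define $\lambda_1,\dots,\lambda_m$ by this last formula. A vector $\xi\in T_yX$ displaces the vertices by vectors $\xi_j$. Put $\omega_j(\xi)=g(\dot z(s_j),\xi_j)$. Then
$$\omega_0=0,\qquad\omega_m=g(\dot z,\dot\gamma)\,d\tau,\qquad\lambda_j\,df_j=\omega_j-\omega_{j-1}.$$
So (2.2) holds precisely for $\lambda_0=-g(\dot z,\dot\gamma)>0$.

The forms $\omega_1,\dots,\omega_m$ are independent, because $\dot z$ is never normal to a level set of $T$. Hence so are the $df_j$. The space $Z$ is given by $d\tau=0$ and $\xi_j\perp\dot z(s_j)$.

On a hypersurface $\tau=\mathrm{const}$, the function $\sum\lambda_jf_j$ is the energy $\frac12\int g(\dot z,\dot z)\,ds$ of the broken geodesic with breaks at the $s_j$. Thus $H|_Z$ is the index form of $z$ on the broken Jacobi fields with values $\xi_j$. These fields are everywhere orthogonal to $\dot z$, since their product with $\dot z$ is affine on each segment.

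The index form descends to the positive definite bundle $\dot z^\perp/\mathbb R\dot z$, onto which $\ker dT\cap\dot z^\perp$ maps isomorphically. So $Z$ is the space of all broken Jacobi sections of this bundle that vanish at the endpoints. The Morse index theorem ([Mi, §15], [BEE, Ch. 10]) gives the last assertion. ∎

By Lemma 2.2, every ray from $p$ to $\gamma$ arriving no later than $q'$ is a point of $C$. Consequently,
$$\mu(z)+\nu(z)\le\dim X\quad\text{for all these rays.}\tag{2.3}$$

Choose $A>0$ with $-f_j\le A$ on $C$ for all $j$. For $\epsilon>0$ define on $U$
$$\Phi_\epsilon=\tau-\epsilon\sum_{j=1}^m\log(-f_j/A).$$
Then $\Phi_\epsilon\ge\tau$, and $\{\Phi_\epsilon\le b\}$ is compact for every $b<\tau_2$.

**Lemma 2.4.** *Let $\epsilon_i\to0$ and let $y_i$ be a critical point of $\Phi_{\epsilon_i}$. A subsequence converges to a ray $z$, and along it*
$$\mu(z)\le\operatorname{ind}(y_i)\le\operatorname{ind}(y_i)+\operatorname{nul}(y_i)\le\mu(z)+\nu(z).\tag{2.4}$$
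*If $\nu(z)=0$, then no sequence of critical points $y_i'\ne y_i$ of $\Phi_{\epsilon_i}$ converges to $z$ along this subsequence.*

**Proof.** We may assume $y_i\to y\in C$. With $\lambda_j^i=-\epsilon_i/f_j(y_i)>0$ we have, at $y_i$,
$$d\tau+\sum_j\lambda^i_j\,df_j=0,\qquad\lambda_j^if_j+\epsilon_i=0.\tag{2.5}$$
Divide by $1+\sum_j\lambda^i_j$ and pass to a subsequence. The limit is a nonzero solution of (2.2), so $y$ is a ray $z$. All the limiting multipliers are positive. Hence the $\lambda_j^i$ themselves converge to the unique multipliers $\lambda_j>0$ of $z$ with $\lambda_0=1$.

In a chart around $y$, the Hessian of $\Phi_{\epsilon_i}$ at $y_i$ is
$$H_i+\sum_j\frac{(\lambda^i_j)^2}{\epsilon_i}\,df_j(y_i)^2,\qquad\text{where }H_i\to H.\tag{2.6}$$
The spaces $\bigcap_j\ker df_j(y_i)$ converge to $Z$, and on them (2.6) equals $H_i$. This gives the first inequality in (2.4).

For the last inequality, take subspaces of maximal dimension on which (2.6) is nonpositive, and pass to a limit in a Grassmannian. Since $(\lambda_j^i)^2/\epsilon_i\to\infty$, the limit subspace lies in $Z$, and $H\le0$ on it.

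Finally, regard (2.5) as a system in $(y,\lambda)$ with parameter $\epsilon$. A vector $(\xi,\eta)$ in the kernel of its linearization at $z$ satisfies
$$H(\xi,\cdot)+\sum_j\eta_j\,df_j=0,\qquad\lambda_j\,df_j(\xi)=0.$$
Thus $\xi$ is in the kernel of $H|_Z$. If $\nu(z)=0$, then $\xi=0$, and hence $\eta=0$. The implicit function theorem gives the uniqueness statement. ∎

**Proof of Proposition 2.1.** Following a broken geodesic by the arc of $\gamma$ from $\gamma(\tau)$ to $q$ defines a continuous map $U\to\Omega$.

Parameterize the given timelike curves by $T$, and sample them at the times $j\tau_1/m$. By Lemma 2.2 this gives $N$ compact $d$-cycles in $U\cap\{\tau=\tau_1\}$. Their images in $\Omega$ are homotopic to the given families: on each subinterval, replace a growing initial arc by its short geodesic. So the cycles are independent in $H_d(U)$.

Choose $b_i\downarrow\tau_1$, and then $\epsilon_i\to0$ so that the cycles lie in $\{\Phi_{\epsilon_i}<b_i\}$. After lowering $b_i$ slightly, we may assume it is a regular value. The compact sublevel $\{\Phi_{\epsilon_i}\le b_i\}$ has $d$-th Betti number at least $N$.

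Approximate $\Phi_{\epsilon_i}$ in $C^2$ by Morse functions that agree with it near the boundary of this sublevel. The classical Morse inequalities give, in the limit, a critical point in the sublevel with $\operatorname{ind}\le d\le\operatorname{ind}+\operatorname{nul}$. Lemma 2.4 now yields a ray with $\tau\le\tau_1$ and $\mu\le d\le\mu+\nu$.

Suppose all rays with $\tau\le\tau_1$ have nullity zero. By (2.4), for large $i$ all critical points in the sublevel are nondegenerate. Hence at least $N$ of them have index $d$. By Lemma 2.4, along a subsequence $N$ such points converge to $N$ distinct rays of index $d$. ∎

## 3. Laps and the Morse inequalities

**Proof of Theorem 1.5.** We use the theorem of Bott and Samelson [BS]; see also [W1, Chs. VII and VIII]. The homology of the based loop space $\Omega W$, with the product given by concatenation, is the tensor algebra on $\widetilde H_*(W)$, with the degrees of the generators lowered by one. The homology suspension $\widetilde H_j(\Omega W)\to H_{j+1}(W)$ is the identity on words of length one and vanishes on longer words.

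Since $W$ is simply connected, the homology of the space of paths between any two points of $W$ is canonically identified with $H_*(\Omega W)$. These identifications respect concatenation.

For an $r$-lap $\ell$, the family $u\mapsto\Pi\circ\ell(u,\cdot)$ gives a class in $H_{r-1}(\Omega W)$ whose suspension is $\Pi_*[\ell]$. This class is therefore the generator $\Pi_*[\ell]$ plus words of length at least two.

A chain is a family of timelike curves from $p$ to $q$, parameterized by the closed $d$-manifold $S^{r_1-1}\times\dots\times S^{r_k-1}$. Its image in $H_d(\Omega W)$ is the product of the classes of its laps, that is,
$$\Pi_*[\ell_1]\otimes\dots\otimes\Pi_*[\ell_k]+(\text{words of length greater than }k).$$
In a nontrivial linear relation among the images of the $N$ chains, the words of least length would give a nontrivial relation among the symbols. So the chains are independent in $H_d(\Omega)$, and Proposition 2.1 applies. ∎

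The following lemma will supply the map $\Pi$.

**Lemma 3.1.** *Let $\Sigma'$ be a connected noncompact smooth $n$-manifold without boundary, and let $E\subset H_{n-1}(\Sigma')$ be a subspace of finite dimension $e\ge1$. There is a map from $\Sigma'$ to a bouquet of $e$ copies of $S^{n-1}$ that is injective on $E$.*

**Proof.** By [W2], $\Sigma'$ is homotopy equivalent to a simplicial complex of dimension at most $n-1$. So $E$ is a space of simplicial cycles of top dimension. Choose $e$ simplices of dimension $n-1$ whose coefficients form a basis of the dual of $E$. Collapse the complement of their interiors to a point. ∎

## 4. Images and trapped rays around a black hole

Assume that $\mathcal M$ has a far zone. Put
$$\mathcal U_0=\mathcal U\cap\Sigma,\qquad S=\{t=0,\ |x|=R\},\qquad\mathcal T=\{t\ge0,\ |x|=R+vt\}.$$
Extend $\partial_t+vx/|x|$ from $\mathcal U$ to a future timelike vector field $Y$ on $\mathcal M$, by a partition of unity. Let $\rho:\mathcal M\to\Sigma$ be the continuous projection along the integral curves of $Y$. It sends $(t,(R+vt)\theta)\in\mathcal T$ to $R\theta\in S$, for $\theta\in S^{n-1}$.

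**Lemma 4.1.** *Each point of $\mathcal T$ is the initial point of an $(n-1)$-lap $\ell$ in $\mathcal T$ with $\rho_*[\ell]=[S]$. If $v=0$, the lap takes the time $\pi R/c$. Moreover $I^-(\mathcal T)=I^-(\mathcal U)$, and every worldline eventually contained in $\mathcal U\cap\{|x|\le c't\}$, with $c'<c$, is an observer.*

**Proof.** The curve $t\mapsto(t,(R+vt)\theta(t))$ is timelike provided
$$|\theta'(t)|\le\frac{\sqrt{c^2-v^2}}{R+vt}.$$
The right side has divergent integral. Starting from any $\theta_0$, we can therefore travel at this speed along all the meridians from $\theta_0$ to $-\theta_0$. These curves form the required lap.

From any point of $\mathcal U$ we reach $\mathcal T$ by moving inward at speed $c$. After one lap, all later spheres of $\mathcal T$ lie in the future of the starting point. Moving outward from them at speeds up to $c$, we reach every point of $\mathcal U\cap\{|x|\le c't\}$ with $t$ large. ∎

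**Lemma 4.2.** *Let $p$ satisfy (1.1), and put $V=J^+(p)\cap I^-(\mathcal U)$. There is a continuous map $\Pi:V\to S^{n-1}$ such that $\Pi_*[\ell]\ne0$ for each lap of Lemma 4.1 contained in $V$.*

**Proof.** Choose $b\in\mathcal B\setminus I^+(p)$, and consider the integral curve of $Y$ through $b$. Its points before $b$ are not in $J^+(p)$, since $b\notin I^+(p)$. Its points from $b$ onward are not in $I^-(\mathcal U)$, since $b\in\mathcal B$. Thus the curve misses $V$, and
$$\rho(V)\subset\Sigma':=\Sigma\setminus\{\rho(b)\}.$$

An integral curve through $\mathcal U_0$ stays in $\mathcal U$ from then on, and so lies entirely in $I^-(\mathcal U)$. Hence $\rho(b)\notin\mathcal U_0$.

Take an arc in $\Sigma$ from $\rho(b)$ to $S$ that meets $\mathcal U_0$ only at its endpoint, and continue it radially to infinity. With $\rho(b)$ removed, this is a proper line in $\Sigma'$ that crosses $S$ once. Therefore $[S]\neq0$ in $H_{n-1}(\Sigma')$. Apply Lemma 3.1 to the span of $[S]$, and compose with $\rho$. ∎

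**Proof of Theorem 1.2.** (1) By Lemma 4.1 there is a timelike curve from $p$ to $\mathcal T$. Follow it by $k$ laps, and then by a timelike curve to a point $q\in\gamma$. The last curve exists because $\mathcal T\subset I^-(\gamma)$.

This chain has degree $k(n-2)$, and its symbol is nonzero by Lemma 4.2. For every $q'\in\gamma$ we have $J^+(p)\cap J^-(q')\subset V$. So Theorem 1.5 gives a ray satisfying (1.2) and arriving no later than $q$. By (2.3), only finitely many of the $z_k$ arrive before any given point of $\gamma$.

(2) Take $p'\in\alpha\cap I^-(\mathcal U)$ slightly after $p$, and fix $k$. For all sufficiently late $q\in\gamma$ there are chains from $p'$ to $q$ with $0,1,\dots,k$ laps.

Reverse the time orientation. Apply Theorem 1.5 to the event $q$, the worldline $\alpha$ and its points $p',p$. This is allowed, since $\Pi$ is defined on $J^+(p)\cap J^-(q)$. For each $j\le k$ we obtain a ray from $\alpha$ to $q$ with $j(n-2)\in[\mu,\mu+\nu]$. An interval of length at most $n-1$ contains at most three multiples of $n-2$. So there are at least $(k+1)/3$ rays.

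(3) The spacetime $(\mathcal M\times\mathbb R,\,g+dw^2)$ is globally hyperbolic. Its rays from $(p,0)$ to $\gamma\times\{L\}$ correspond exactly to the timelike geodesics of length $L$ from $p$ to $\gamma$.

By assumption, some $a\in\gamma$ is reached from $p$ by a timelike curve of length greater than $L$. Then $(p,0)\ll(a,L)$. Continue in $\mathcal M\times\{L\}$ with $k$ laps as in (1), and use the composition of $\Pi$ with the projection $V\times\mathbb R\to V$. Theorem 1.5 gives rays of unbounded index.

Finally, if $v=0$ and $\gamma$ is eventually a line $x=\mathrm{const}$, the chains in (1) and (2) can reach $\gamma$ by the time $k\pi R/c+O(1)$. This gives the last assertion. ∎

For Theorem 1.3 we must exclude that the limit of the $z_k$ becomes a generator of the horizon. We use the standard fact that a function touched from both sides by uniformly smooth functions has a Lipschitz differential on the contact set.

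**Lemma 4.3.** *The union of the inextendible lightlike geodesics that have a segment in $\mathcal H=\partial I^-(\mathcal U)$ has measure zero.*

**Proof.** Cover $\mathcal H$ by countably many compact pieces of charts $(x^0,x')$ in which $\partial_0$ is future timelike, $dx^0$ is timelike, and the achronal boundary $\mathcal H$ is a graph $x^0=u(x')$. Fix one piece, a rational number $a$, and a large integer $j$.

Let $F$ be the set of points $y=(a,y')$ of the piece for which there is a lightlike geodesic $\zeta_y:[-1/j,1/j]\to\mathcal H$ with $\zeta_y(0)=y$ and $dx^0(\dot\zeta_y(0))=1$. Every geodesic in the statement extends some $\zeta_y$, for one of these countably many sets $F$.

Near $y$, the graph lies between the past light cone of $\zeta_y(1/j)$ and the future light cone of $\zeta_y(-1/j)$. These cones are tangent at $y$ to $\dot\zeta_y(0)^\perp$, and near $y$ they are graphs with uniformly bounded second derivatives. Hence
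$$|u(y'+\xi)-u(y')-du_{y'}(\xi)|\le\mathrm{const}\,|\xi|^2\tag{4.1}$$
for small $\xi$, uniformly for $y\in F$.

Compare (4.1) at two nearby points of $F$, on a ball whose radius is their distance. This shows that $du$ is locally Lipschitz on $F$. Hence so is $y\mapsto\dot\zeta_y(0)$.

On $F$ we have $u=a$ and $du\ne0$. So (4.1) also shows that $F$ is locally a Lipschitz graph over a subset of $\mathbb R^{n-1}$. The points $\exp_y(s\dot\zeta_y(0))$ therefore form a countable union of Lipschitz images of subsets of $\mathbb R^n$. Such a set has measure zero in dimension $n+1$. ∎

**Proof of Theorem 1.3.** Let $p$ satisfy (1.1) and lie outside the null set of Lemma 4.3. Choose an integral curve $\gamma$ of $Y$ through $\mathcal U_0$ that misses $p$. It is an observer.

The set $J^+(p)\cap\Sigma$ is compact. So there is $R'$ that bounds $|x|$ on $J^+(p)\cap\partial\mathcal U$ and on $(\gamma\cup\{p\})\cap\mathcal U$. Since $|x|$ has no interior local maximum, the rays $z_k$ of Theorem 1.2 satisfy $|x|\le R'$ in $\mathcal U$.

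A subsequence of their initial directions converges to the direction of a future inextendible lightlike geodesic $z$ from $p$. The endpoints of the $z_k$ leave every compact set, so each compact segment of $z$ is a limit of segments of the $z_k$. Therefore $z$ lies in the closure of $I^-(\mathcal U)$, and $|x|\le R'$ on $z\cap\mathcal U$.

If $z$ met $\mathcal B$, it would stay in $\mathcal B$, and so would have a segment in $\mathcal H$. This is excluded by the choice of $p$. ∎

**Remark 4.4.** The argument also shows that a binary leaves a permanent trace in the count of images, even if it later merges. Remove from $\Sigma$ the projections of two points of $\mathcal B\setminus I^+(p)$. Suppose that two independent classes of the remaining manifold are represented by $(n-1)$-laps, and that every word of length $k_0$ in these two classes is realized by a chain in $V$ starting at $p$. Complete these chains by laps in $\mathcal T$. By Lemma 3.1 their symbols are independent. So an observer who avoids the caustic of $p$ receives at least $2^{k_0}$ rays of index $k(n-2)$ for *every* $k\ge k_0$.

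## 5. Stationary exteriors and topological entropy

We work under the assumptions of Theorem 1.6, with $p=(0,x_0)$. Let $\mathsf n(y,t)$ be the number of rays in $\mathcal D$ from $p$ to $\gamma_y=\mathbb R\times\{y\}$ that arrive by the time $t$.

**Proposition 5.1.** *There is $L>0$ such that, for each bounded open subset $G$ of the end and a suitable $L'=L'(G)$,*
$$\mathsf n(y,kL+L')\ge2^k\qquad\text{for all }k\text{ and almost all }y\in G.$$

**Proof.** Consider the map that sends an initial direction at $p$ and a time $t>0$ to the position of the corresponding ray in $Q$. Every conjugate point gives a critical point of this map. By Sard's theorem, for almost every $y$ all rays from $p$ to $\gamma_y$ have nullity zero. Fix such a $y\in G$, with $y\neq x_0$.

By (S1), there is $L'$ such that $(0,x_0)\ll(L',y)$ for all $y\in G$. By (S1) and (S2), any lap has a time translate that starts in the future of $(0,x_0)$ and ends in the past of $(L,x_0)$, once $L$ is large.

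Every smooth sphere $f:S^r\to\{0\}\times Q$, $r\ge2$, that lies in the end or in a collar from (S3) gives a lap with class $f_*[S^r]$. To see this, let $\psi_s$ be the flow of a Killing field that is future timelike along $f$. Since $\psi_s$ is an isometry preserving this field, the curves $s\mapsto\psi_s(f(\theta(s)))$ are timelike whenever $|\theta'|$ is below a fixed positive constant. Now let $\theta$ run along the meridians.

*Case (b).* Take a large sphere in the end, and a sphere parallel to the spherical boundary component. Intersect them with proper lines that run from another boundary component to the end and to the spherical component, respectively. This shows that their classes are independent. Lemma 3.1 gives a map $\Pi$ under which they remain independent.

By time translation, each of the $2^k$ words of length $k$ in the two laps is realized by a chain from $p$ to $(kL+L',y)$. The symbols are independent, and Theorem 1.5 applies.

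*Case (c).* The complement of a round circle in $S^4$ is homotopy equivalent to $S^2$. Removing one more point gives a homotopy equivalence $\Pi:Q\to S^2\vee S^3$. The reduced homology is generated by a $2$-sphere in the collar that links the circle, and a large $3$-sphere in the end. Argue as in case (b), applying Theorem 1.5 separately in each degree and adding the results.

*Case (a), with $Q$ simply connected.* Cut off the end along a large sphere. All boundary components of a compact simply connected $3$-manifold are spheres. If $\partial\overline Q$ were connected, the Poincaré conjecture [MT] would make $Q$ diffeomorphic to $\mathbb R^3$ minus a closed ball. So we are in case (b).

*Case (a), with $Q$ not simply connected.* The universal cover $\widetilde{\mathcal D}=\mathbb R\times\widetilde Q$ is globally hyperbolic. The end is simply connected, so its preimage in $\widetilde{\mathcal D}$ consists of disjoint copies $E_a$, indexed by $a\in\pi_1(Q)$.

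We claim that some timelike curve joins two different copies. Otherwise, by (S2), the nonempty open sets $I^+(E_a)\cap I^-(E_a)$ would be disjoint and would cover $\widetilde{\mathcal D}$, contradicting connectedness. So for large $L$ there is a timelike curve $\kappa$ in $\mathcal D$ from $(0,x_0)$ to $(L/2,x_0)$ whose projection to $Q$ represents an element $a\ne1$.

For $(e_1,\dots,e_k)\in\{0,1\}^k$, form a chain in $k$ stages of duration $L$. In the first half of stage $j$, follow a translate of $\kappa$ if $e_j=1$, and wait at $x_0$ otherwise. In the second half, make a lap around a large sphere $S$, staying in the end. After the last stage, go to $(kL+L',y)$.

Lift these chains, starting from a fixed lift of $p$ in $E_1$. The $j$-th lap runs around the copy of $S$ labelled $a^{e_1+\dots+e_j}$. Since $a\ne1$, the sequence of labels determines $(e_1,\dots,e_k)$.

The copies of $S$ are independent in $H_2(\widetilde Q)$. Indeed, take a proper line in $Q$ from the boundary to infinity that crosses $S$ once. Each of its lifts crosses exactly one copy of $S$, once, and every copy is crossed by a lift.

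Apply Lemma 3.1 to the finitely many copies involved. The $2^k$ chains then have independent symbols. Group them according to the lift of $\gamma_y$ on which they end, and apply Theorem 1.5 to each group. The resulting $2^k$ rays project to distinct rays from $p$ to $\gamma_y$. ∎

To pass to the entropy we use two known facts about a $C^\infty$ diffeomorphism $f$ of a compact Riemannian manifold. A *$(j,\epsilon)$-ball* is a ball of radius $\epsilon$ for the distance $\max_{0\le i<j}\operatorname{dist}(f^i\cdot,f^i\cdot)$. A *$(j,\epsilon)$-separated* set is defined using the same distance.

- **Yomdin's estimate** [Yo, Gr]. Let $\iota$ be a smooth map of a compact $n$-manifold, possibly with boundary, into the manifold, and let $\eta>0$. There are $\epsilon,A>0$ such that, for every $j$, the $n$-volume of $f^j\circ\iota$ over the preimage of any $(j,\epsilon)$-ball is at most $Ae^{\eta j}$. Volume is counted with multiplicity.
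- **Misiurewicz's lemma** [KH, Lemma 4.5.2]. Let $F_j$ be $(j,\epsilon)$-separated sets. The averages of the Dirac masses at the points $f^i(u)$, for $u\in F_j$ and $0\le i<j$, have an $f$-invariant accumulation point whose entropy is at least $\limsup_j j^{-1}\log\#F_j$.

**Proof of Theorem 1.6.** Proposition 5.1 gives the count of rays for every $h<(\log2)/L$. It remains to bound the entropy.

By (S1), along an affinely parameterized lightlike geodesic far out in the end,
$$\frac{d^2}{ds^2}|x|^2=2|\dot x|^2+2x\cdot\ddot x=(2+o(1))|\dot x|^2>0.$$
Fix an open ball $G$ in the end. For large $R'$, no ray from $p$ to $\mathbb R\times G$ enters $\{|x|>R'\}$. The same holds for every orbit in $\Gamma$, as one sees by maximizing $|x|$ on its closure.

Let $\mathcal K$ be the compact part of $P$ over the complement of $\{|x|>R'\}$. Then $\Gamma$ is the maximal invariant subset of $\mathcal K$, so it is compact. Embed a neighbourhood of $\mathcal K$ in a closed manifold, and extend the generator of $\phi$ from $\mathcal K$ to a smooth vector field there. We keep the name $\phi$ for its flow.

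Let $\mathcal K_j$ be the set of points whose orbit stays in $\mathcal K$ during $[0,j]$. Define
$$\iota:P_{x_0}\times[0,1]\to P,\qquad\iota(u,s)=\phi_s(u),$$
where $P$ now denotes the closed manifold. Let $\mathcal V_j$ be the $n$-volume of $\phi_j\circ\iota$ over $\iota^{-1}(\mathcal K_j)$.

A ray that reaches $\gamma_y$, $y\in G$, at the time $j+s$ with $0\le s<1$ gives a point of $\iota^{-1}(\mathcal K_j)$ whose image under $\phi_j\circ\iota$ lies over $y$. By the area formula and Proposition 5.1,
$$2^k\operatorname{vol}(G)\le\int_G\mathsf n(y,kL+L')\,dy\le\mathrm{const}\sum_{j\le kL+L'}\mathcal V_j.$$
Hence $\limsup_j j^{-1}\log\mathcal V_j\ge(\log2)/L$.

Fix $\eta>0$, and take $\epsilon$ and $A$ from Yomdin's estimate for $f=\phi_1$. Let $F_j$ be a maximal $(j,\epsilon)$-separated subset of $\mathcal K_j$. The $(j,\epsilon)$-balls centred at its points cover $\mathcal K_j$, so
$$\mathcal V_j\le Ae^{\eta j}\,\#F_j.$$
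Misiurewicz's lemma now gives a $\phi_1$-invariant probability measure of entropy at least $(\log2)/L-\eta$.

This measure is a limit of measures supported in the closed set $\mathcal K_1$. Being invariant, it is supported in $\bigcap_{i\in\mathbb Z}\phi_i(\mathcal K_1)=\Gamma$. Letting $\eta\to0$, the variational principle gives $h_{\rm top}(\phi|_\Gamma)\ge(\log2)/L$. ∎

**Remark 5.2.** An orbit of $\Gamma$ that touches the boundary is a generator of the horizon. For $n=3$ the generators form a flow on a compact surface, which has zero entropy [Y]. For the Emparan–Reall ring they move by rotations. In these cases the entropy is therefore carried by rays that stay outside the horizon for all time.
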